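\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mg}{\mathsf{M}_g}
\newcommand{\Ag}{\mathsf{A}_g}
\newcommand{\Tg}{\mathsf{T}_g}
\newcommand{\Hg}{\mathfrak{H}_g}
\newcommand{\Sym}{\operatorname{Sym}_g}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\om}{\omega}
\newcommand{\tr}{^{\mathsf{T}}}

\begin{document}

\title{Rank one tensors and Hodge loci}
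\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C30, 14D07, 14H10, 14H15, 32G20}

\begin{abstract}
We give short proofs of two theorems of Frediani, Ghigi and Pirola.
The first produces a Hodge substructure from the flat summand in the
Fujita decomposition. We obtain such a substructure as the span of the
images of the flat endomorphisms of rank one. The second says that for
$g\geq 3$ no proper totally geodesic subvariety of $\Ag$ contains the
image of a divisor of $\Mg$. We prove it by linear algebra in a single
tangent space, starting from one Schiffer variation. The proof applies
also to germs of analytic hypersurfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note contains new proofs of the two main results of \cite{fgp}.

\medskip

The first concerns a fibration $\bar f:\bar X\to\bar B$ of a complex
projective manifold of dimension $n+1$ over a smooth projective curve.
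We write $B\subset\bar B$ for the open set over which $\bar f$ is
smooth, $X_b$ for the fibres, and $d$ for the rank of the unitary flat
summand of $\bar f_*\om_{\bar X/\bar B}$, see \ref{setting}.

\begin{teo}[See Theorem \ref{sub}]\label{main1}
Suppose that $d>0$ and that the IVHS map
$T_bB\otimes H^{n,0}(X_b)\to H^{n-1,1}(X_b)$ does not vanish
identically on $B$. Then $\Lambda^dH^n(X_b,\QQ)_{\mathrm{prim}}$ has a
proper Hodge substructure for every $b\in B$. If $n$ is odd, so does
its summand $E_d$, the kernel of contraction with the polarization.
\end{teo}

For families of curves this has the following consequence.

\begin{teo}[See Theorem \ref{locus}]\label{main2}
Suppose that $n=1$, that $d>0$ and that $\bar f$ is not isotrivial.
Then some proper Hodge locus of $\Mg$ contains the image of $B$.
\end{teo}

In \cite{fgp} the determinant of the flat summand is trivialized on a
cyclic cover, by Deligne's theorem that it has finite order. The
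substructure is the fixed part on that cover, and a study of the
curvature of the Hodge bundle shows that it is proper. We keep two
ideas from \cite{fgp}: to start from the determinant, and to test
properness on wedge products with $d-1$ flat factors. We also keep
Schmid's theorem of the fixed part, which we apply to endomorphisms, as
in \cite[\S 4.2]{deligne}. The finite order theorem, the cover and the
curvature computations are not needed. The proofs are in
Section~\ref{sec:fujita}.

\medskip

The second result, where the simplification is greater, is proved in
Section~\ref{sec:divisors}. That section is independent of
Section~\ref{sec:fujita}. Let $j:\Mg\to\Ag$ denote the Torelli map.

\begin{teo}[See Theorem \ref{full}]\label{main3}
Let $g\geq3$ and let $Y$ be an irreducible divisor of $\Mg$. The only
totally geodesic subvariety of $\Ag$ that contains $j(Y)$ is $\Ag$.
\end{teo}

\begin{cor}[See Corollary \ref{codim}]
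For $g\geq 3$ the proper Hodge loci of $\Mg$ have codimension at least
two.
\end{cor}

The proof in \cite{fgp} is an induction on $g$. It begins with a
theorem of Berndt and Olmos \cite{bo} on symmetric spaces. In the
inductive step the closure of $Y$ is intersected with the boundary of
$\overline{\mathsf{M}}_g$, following \cite{mnp}. This uses the Picard
group of $\overline{\mathsf{M}}_g$, complete curves in moduli spaces of
smooth curves, and the maximality of
$\mathfrak{H}_1\times\mathfrak{H}_{g-1}$ in the Siegel space $\Hg$.
Closely related global results are Hain's theorem that the monodromy
along a divisor has finite index in $\Sp(2g,\ZZ)$ \cite{hain}, and the
Zariski density theorem of Luo and Watanabe in positive characteristic
\cite{lw}. The latter also exploits an operator of rank one, which
there comes from a degeneration.

Our argument takes place at one curve $C$. A hyperplane tangent to
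$\Mg$ at $[C]$ is cut out by a quadratic differential $q$. It contains
the Schiffer variation at a zero of $q$, which the period map sends to
a matrix of rank one. Two matrix identities show that, if a proper
totally geodesic complex submanifold is tangent to such a matrix, then
its tangent space is block diagonal. The vanishing of the off-diagonal
block forces two independent quadratic differentials to be multiples of
$q$, which is absurd.

The ingredients are classical. Schiffer variations are used in
\cite{cpt,cfg} to study the second fundamental form of $j$, which plays
no role here; see \cite{ghigi} for a survey. The two identities belong
to the Peirce calculus of Jordan triple systems \cite{loos}. The idea
of estimating a codimension by multiplying holomorphic $1$-forms comes
from the study of Jacobians with extra endomorphisms, see
\cite{cp,cgt}.

\section{Preliminaries and notation}

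\begin{say}\label{higgs}
Let $K$ be a polarized rational variation of Hodge structure on a
smooth connected quasi-projective curve $B$. All our variations carry a
flat lattice. For $\xi\in T_bB$ the \emph{Higgs field}
$\theta_\xi\in\End K_{b,\C}$ is defined as follows: extend
$v\in K_b^{p,q}$ to a local holomorphic section $s$ of $F^p$ and let
$\theta_\xi v$ be the $(p-1,q+1)$-component of $\nabla_\xi s$. Thus
$\theta_\xi$ is nilpotent, and it kills flat sections of pure type. By
the Leibniz rule, the Higgs field of $\Lambda^dK$ is $\theta_\xi$
acting as a derivation, and that of $\End K$ is
$r\mapsto\theta_\xi r-r\theta_\xi$.

Hodge substructures are understood to be rational. A substructure is
\emph{proper} if it is neither zero nor the whole space.
\end{say}

\begin{teo}[{Schmid \cite[Thm.~7.22]{schmid}}]\label{schmid}
For $K$ as in \ref{higgs}, the Hodge components of a global flat
section of $K_\C$ are flat.
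\end{teo}

\begin{say}\label{loci}
Let $\Tg$ be the Teichm\"uller space, $\tau:\Tg\to\Hg$ the lift of $j$,
and $\pi:\Hg\to\Ag=\Sp(2g,\ZZ)\backslash\Hg$ the projection. On $\Tg$
and on $\Hg$ the local system of first cohomology groups is constant.
Fix finitely many rational tensors on it and consider the analytic set
where they all have type $(0,0)$. The images in $\Mg$, respectively
$\Ag$, of the irreducible components of such sets are the \emph{Hodge
loci}.

A \emph{totally geodesic subvariety} of $\Ag$ is a closed algebraic
subvariety of the form $\pi(\tilde Z)$, with $\tilde Z\subset\Hg$ a
submanifold that is totally geodesic for the symmetric metric. The
Hodge loci of $\Ag$ are of this kind \cite{mumford,moonen}; an
elementary proof is in \cite[\S 3]{ghigi}.
\end{say}

\begin{say}\label{triple}
Let $\Sym$ be the space of complex symmetric $g\times g$ matrices. We
realize $\Hg$ as the bounded domain $\{M\in\Sym: I-M\bar M>0\}$, so
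that $T_0\Hg=\Sym$. In the Cartan decomposition the tangent vector $M$
corresponds to
$\hat M=\left(\begin{smallmatrix}0&M\\ \bar M&0\end{smallmatrix}\right)$.
Put
\[
\{M,N,P\}:=M\bar NP+P\bar NM,\qquad [M,N,P]:=\{M,N,P\}-\{N,M,P\}.
\]
Multiplying out, one sees that $[[\hat M,\hat N],\hat P]$ corresponds
to $[M,N,P]$.

Let $\tilde Z$ be a connected real totally geodesic submanifold through
$0$. Then $\mathfrak l:=T_0\tilde Z$ is a Lie triple system, that is,
it is closed under $[\ ,\ ,\ ]$. Moreover $\tilde Z$ is open in the
totally geodesic submanifold $\exp_0\mathfrak l$, see
\cite[Ch.~IV, \S 7]{helgason}. The latter is closed, because $\exp_0$
is a diffeomorphism.

Since $[M,N,P]$ is $\C$-linear in $P$, the largest complex subspace
$L:=\mathfrak l\cap i\mathfrak l$ of $\mathfrak l$ is closed under
$[\ ,\ ,\ ]$ too. From
\[
2\{M,N,P\}=[M,N,P]-i\,[iM,N,P]
\]
we get the standard fact that $\{L,L,L\}\subset L$.
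\end{say}

\begin{say}\label{period}
Let $x\in\Tg$ correspond to the curve $C$. Then
$T_x\Tg=H^1(C,T_C)=H^0(C,2K_C)^*$, and $d\tau_x$ is dual to the
multiplication of holomorphic $1$-forms, see \cite{os}. Explicitly, in
the upper half-space model $d\tau_x(\xi)$ is a fixed non-zero multiple
of the matrix $(\xi(\om_k\om_l))$, where $\om_1,\dots,\om_g$ is the
normalized basis of $H^0(C,K_C)$.

Write $\tau(x)=\tau_1+i\tau_2$. The map
$M\mapsto\tau_2^{-1/2}(M-\tau_1)\tau_2^{-1/2}$, followed by the Cayley
transform, is a holomorphic isometry onto the bounded model and sends
$\tau(x)$ to $0$. Its differential at $\tau(x)$ is
$M\mapsto(2i)^{-1}\tau_2^{-1/2}M\tau_2^{-1/2}$, which amounts to a
change of the basis $\om_k$. So we may assume that $\tau(x)=0$ and that
for a suitable basis
\begin{equation}\label{dtau}
a\tr\,d\tau_x(\xi)\,b=\xi(\om_a\om_b)\quad\text{for all }a,b\in\C^g,
\qquad\text{where }\om_a:=\sum_k a_k\om_k .
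\end{equation}
\end{say}

\section{The flat summand and Hodge loci}\label{sec:fujita}

\begin{say}\label{setting}
Let $\bar f:\bar X\to\bar B$ be as in the Introduction and let $f$ be
its restriction over $B$. An ample class on $\bar X$ gives the
polarized variation $H:=(R^nf_*\QQ)_{\mathrm{prim}}$. Its Higgs field
on $H^{n,0}$ is the IVHS map. The second Fujita decomposition
\cite{fujita,cd} reads
\[
\bar f_*\om_{\bar X/\bar B}=A\oplus U,
\]
where $A$ is ample and $U|_B=G\otimes\mathcal O_B$ for a local
subsystem $G\subset H_\C$. We set $d:=\rank U$. All we use is that $G$
has rank $d$ and that $G_b\subset H^{n,0}_b$ for every $b$.

Let $E_d(H)$ be the kernel of the contraction
$\Lambda^dH\to\Lambda^{d-2}H$ with the polarization, with $E_1(H)=H$.
Following \cite{fgp}, put $K_d(H):=E_d(H)$ for $n$ odd and
$K_d(H):=\Lambda^dH$ for $n$ even. This is a polarized variation. Since
$H^{n,0}$ is isotropic,
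\begin{equation}\label{top}
\Lambda^dH^{n,0}\subset K_d(H)^{nd,0}.
\end{equation}
\end{say}

\begin{prop}\label{flat}
Let $K$ be as in \ref{higgs}. Suppose that $K_\C$ has a local subsystem
$\ell$ of rank one contained in some $K^{p,q}$. Then $K$ has a non-zero
rational subvariation $W$ on which the Higgs field vanishes.
\end{prop}

\begin{proof}
Let $R$ be the algebra of global flat sections of $\End K_\C$, and
consider the local subsystem
\[
W_\C:=\sum_{r\in R,\ \rank r=1}\im r\ \subset\ K_\C .
\]
The flat Hermitian form given by the polarization is definite on
$\ell$. So the orthogonal projection onto $\ell$ exists and belongs to
$R$, and $W_\C\neq0$.

Fix $b\in B$ and identify $R$ with the commutant of the monodromy in
$\End K_{b,\C}$. In a basis of $K_b$ the monodromy matrices are
rational, so $\Aut(\C)$ preserves $R$. It also preserves ranks, hence
it preserves $W_{\C,b}$. The reduced echelon basis of $W_{\C,b}$ is
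then fixed by $\Aut(\C)$, so it is rational. Thus $W_\C$ is the
complexification of a subsystem $W\subset K$.

Let $r\in R$ have rank one. By Theorem \ref{schmid}, applied to
$\End K$, its components $r^{k,-k}$ belong to $R$. Let $\rho$ be the
automorphism of $K_{b,\C}$ that acts on each $K_b^{p,q}$ as $2^p$. Then
$\rho r\rho^{-1}=\sum_k2^kr^{k,-k}$ is again an element of $R$ of rank
one, and its image is $\rho(\im r)$. So $W_{\C,b}$ is stable under
$\rho$, which means that $W_b$ is a Hodge substructure.

Finally, each $r^{k,-k}$ is flat and of pure type, so it commutes with
$\theta_\xi$ by \ref{higgs}. Hence $\theta_\xi$ commutes with $r$ and
preserves the line $\im r$. Being nilpotent, it vanishes on this line.
\end{proof}

\begin{teo}\label{sub}
In the setting of \ref{setting}, suppose that $d>0$ and that the IVHS
map is non-zero at some $b_0\in B$. Then there is a subvariation
$W\subset K_d(H)$ such that $W_b$ is a proper Hodge substructure of
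$K_d(H_b)$ for every $b\in B$.
\end{teo}

\begin{proof}
By \eqref{top}, Proposition \ref{flat} applies to $K=K_d(H)$ and
$\ell=\Lambda^dG$. It gives a subvariation $W\neq0$ killed by the Higgs
field. Choose $\xi\in T_{b_0}B$ and $v\in H^{n,0}_{b_0}$ with
$\theta_\xi v\neq0$, and independent vectors
$u_1,\dots,u_{d-1}\in G_{b_0}$. We have $\theta_\xi u_k=0$, because $G$
is flat and of pure type. Therefore
\[
\theta_\xi(u_1\wedge\dots\wedge u_{d-1}\wedge v)
=u_1\wedge\dots\wedge u_{d-1}\wedge\theta_\xi v .
\]
This is non-zero, since the $u_k$ have type $(n,0)$ and $\theta_\xi v$
has type $(n-1,1)$. So $u_1\wedge\dots\wedge u_{d-1}\wedge v$, which
lies in $K_{b_0,\C}$ by \eqref{top}, does not lie in $W_{\C,b_0}$.
Hence $0<\rank W<\rank K$.
\end{proof}

The case of curves follows, as in \cite{fgp}, from the Zariski density
of $\Sp(2g,\ZZ)$ in $\Sp(2g,\R)$, for which see \cite{borel}.

\begin{teo}\label{locus}
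In the setting of \ref{setting}, suppose that the fibres are curves of
genus $g$, that $d>0$ and that $\bar f$ is not isotrivial. Then some
proper Hodge locus of $\Mg$ contains the image of $B$.
\end{teo}

\begin{proof}
By the Torelli theorem the IVHS map is not identically zero. Let $W$ be
given by Theorem \ref{sub}. The orthogonal projection $t$ of
$\Lambda^dH$ onto $W$ is a flat rational tensor of type $(0,0)$. After
marking one fibre, it defines a Hodge locus containing the image of
$B$. We must check that $t$ is not of type $(0,0)$ on all of $\Tg$.

Suppose it is. Let $J\in\mathfrak{sp}(2g,\R)$ be the complex structure
defining the Hodge structure of the marked fibre. The mapping class
group surjects onto $\Sp(2g,\ZZ)$ \cite[Thm.~6.4]{fm}. So $t$ commutes
with the derivation of $\Lambda^d\R^{2g}$ induced by
$\gamma J\gamma^{-1}$, for every $\gamma\in\Sp(2g,\ZZ)$. By Zariski
density these conjugates span a non-zero ideal of the simple algebra
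$\mathfrak{sp}(2g,\R)$, hence all of it. Thus $\im t$ is a proper
subrepresentation of $E_d$. But $E_d$ is irreducible for
$1\leq d\leq g$ \cite[Thm.~17.5]{fh}.
\end{proof}

\section{Divisors in the moduli space of curves}\label{sec:divisors}

We begin with a lemma on matrices.

\begin{lemma}\label{rankone}
Let $L\subsetneq\Sym$ be a complex subspace with $\{L,L,L\}\subset L$.
If $L$ contains a matrix of rank one, then there is a complex subspace
$0\neq S\subsetneq\C^g$ such that $M\bar S\subset S$ for all $M\in L$.
\end{lemma}

\begin{proof}
After scaling, the given matrix is $E=ee\tr$, where $e\in\C^g$ and
$e\tr\bar e=1$. Set
\[
S:=\{M\bar e: M\in L\}.
\]
Then $e=E\bar e\in S$, so $S\neq0$. Let $M,N\in L$ and put
$u=M\bar e$, $v=N\bar e$. Since $M$ and $N$ are symmetric,
\begin{align}
\{M,E,N\}&=M\bar e\,\bar e\tr N+N\bar e\,\bar e\tr M=uv\tr+vu\tr,
\label{one}\\
\{M,N,E\}\,\bar e&=M\bar Ne+e\,e\tr\bar NM\bar e
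=M\bar v+(\bar v\tr u)\,e. \label{two}
\end{align}
By \eqref{one}, $L$ contains $uv\tr+vu\tr$ for all $u,v\in S$. Since
$L\neq\Sym$, it follows that $S\neq\C^g$. The left-hand side of
\eqref{two} lies in $S$, and so does $e$. Hence $M\bar v\in S$ for all
$M\in L$ and $v\in S$.
\end{proof}

The following is an infinitesimal form of Theorem \ref{main3}. It holds
at every curve, hyperelliptic or not.

\begin{teo}\label{inf}
Let $g\geq3$, let $x\in\Tg$ and let $\Pi\subset T_x\Tg$ be a complex
hyperplane. If $\tilde Z\subset\Hg$ is a totally geodesic submanifold
through $\tau(x)$ and $d\tau_x(\Pi)\subset T_{\tau(x)}\tilde Z$, then
$T_{\tau(x)}\tilde Z=T_{\tau(x)}\Hg$.
\end{teo}

\begin{proof}
We use the notation of \ref{period}, so $\tau(x)=0$. Let $L$ be the
largest complex subspace of $T_0\tilde Z$. It contains $d\tau_x(\Pi)$,
and $\{L,L,L\}\subset L$ by \ref{triple}. Suppose that $L\neq\Sym$.

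Write $\Pi=\{\xi:\xi(q)=0\}$ with $0\neq q\in H^0(C,2K_C)$. As
$\deg 2K_C>0$, the differential $q$ vanishes at some point $p\in C$.
Let $z$ be a coordinate at $p$ and let $\xi_p\in H^0(C,2K_C)^*$ be the
Schiffer variation $\eta\mapsto(\eta/dz^2)(p)$. Then $\xi_p\in\Pi$. By
\eqref{dtau},
\[
d\tau_x(\xi_p)=ee\tr,\qquad e_k=(\om_k/dz)(p),
\]
and $e\neq0$ because $|K_C|$ has no base points. So $L$ contains a
matrix of rank one.

Let $S$ be given by Lemma \ref{rankone}, and let
$S':=\{a\in\C^g:a\tr S=0\}$. For $a\in S'$, $b\in\bar S$ and
$\xi\in\Pi$ we have $d\tau_x(\xi)\,b\in S$, so $\xi(\om_a\om_b)=0$ by
\eqref{dtau}. In other words
\begin{equation}\label{line}
\om_a\om_b\in\C q\qquad\text{for all }a\in S',\ b\in\bar S.
\end{equation}
The spaces $S'$ and $\bar S$ are non-zero and their dimensions add up
to $g\geq3$. So one of them provides two independent $1$-forms, and the
other provides a non-zero $1$-form. Multiplying, we get two independent
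quadratic differentials. This contradicts \eqref{line}.
\end{proof}

\begin{teo}\label{full}
Let $g\geq3$ and let $Y$ be an irreducible divisor of $\Mg$, or more
generally a non-empty analytic hypersurface in an open subset of $\Mg$.
If $Z\subset\Ag$ is a totally geodesic subvariety containing $j(Y)$,
then $Z=\Ag$.
\end{teo}

\begin{proof}
Suppose that $Z=\pi(\tilde Z)\neq\Ag$. Since $\pi$ is open, the
components of $\tilde Z$ have positive codimension. By \ref{triple},
the set $\pi^{-1}(Z)=\bigcup_{\gamma\in\Sp(2g,\ZZ)}\gamma\tilde Z$ is
then covered by countably many closed totally geodesic submanifolds of
positive codimension. The preimage of $Y$ in $\Tg$ is a hypersurface;
let $D$ be its smooth locus. We have $\tau(D)\subset\pi^{-1}(Z)$, so by
Baire's theorem $\tau$ maps a non-empty open subset of $D$ into one of
these submanifolds. For $x$ in this open subset and $\Pi=T_xD$, this
contradicts Theorem \ref{inf}.
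\end{proof}

\begin{cor}\label{codim}
If $g\geq3$ and $Z\subsetneq\Ag$ is a Hodge locus, then $j^{-1}(Z)$
contains no divisor of $\Mg$. Every proper Hodge locus of $\Mg$ has
codimension at least two.
\end{cor}

\begin{proof}
By \ref{loci}, $Z$ is totally geodesic, so Theorem \ref{full} gives the
first assertion. A proper Hodge locus of $\Mg$ is mapped by $j$ into a
proper Hodge locus of $\Ag$, defined by the same tensors. This gives
the second.
\end{proof}

\begin{remark}
The hypothesis $g\geq3$ enters only after \eqref{line}. For $g=2$ that
condition just says that $q$ is a product of two $1$-forms, and the
Humbert surfaces show that Theorem \ref{full} fails.
\end{remark}

\end{document}
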